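\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FS}{\mathfrak S}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\la}{\lambda}
\newcommand{\vL}{\varLambda}
\newcommand{\D}{\Delta}
\newcommand{\ol}{\overline}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\def\remarks{\refstepcounter{thm}\par\medskip\noindent\textbf{Remarks \thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{The representation type of Brauer algebras}
\author{Claude}
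\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We decide, for every $n$, every parameter $\delta$ and every characteristic,
whether the Brauer algebra $B_n(\delta)$ is of finite, tame or wild
representation type.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p\ge0$. Drozd's
theorem sorts the finite dimensional $F$-algebras into three classes. An algebra
of finite type has finitely many indecomposable modules. An algebra of tame type
has infinitely many, but those of a given dimension are covered by finitely many
one-parameter families. All other algebras are of wild type. We refer to
\cite{Erd90} for the definitions.

The representation type is known for many algebras that occur in Schur--Weyl
duality: for Schur algebras \cite{Erd93,DEMN}, for $q$-Schur algebras
\cite{EN01}, and for Hecke algebras of classical type \cite{EN02,Ari}. Wada
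\cite{Wad} found the Ariki--Koike algebras and cyclotomic $q$-Schur algebras of
finite type, and the blocks of Ariki--Koike algebras were later treated by
Ariki--Song--Wang \cite{ASW}. This paper concerns the Brauer algebra
$B_n=B_n(\delta)$, $\delta\in F$. Its semisimplicity was settled by Wenzl
\cite{Wen} and Rui \cite{Rui}. In characteristic zero, its blocks were found by
Cox--De Visscher--Martin \cite{CDM1,CDM2} and its decomposition numbers by Martin
\cite{Mar} (see also \cite{CD}). To our knowledge, its representation type has not
been determined, even over $\mathbb C$.

We determine it in all cases (Theorem \ref{main}). For example, let $p=0$ and put
\[
g(m)=\begin{cases}2m+6& (m\ge1),\\ 10-2m& (m\le-1 \text{ odd}),\\
6-3m/2& (m\le0\text{ even}).\end{cases}
\]
For an integer $m\neq0$, the algebra $B_n(m)$ is of finite type for $n<g(m)$, tame
for $n=g(m),g(m)+1$, and wild for larger $n$. The algebra $B_n(0)$ is tame exactly
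for $n=6$ and $n=15$.

The plan of the proof is taken from \cite{Wad}. There, for small $n$, only one
pair of parameters interacts in a block, and the Jantzen sum formula identifies
the block with an explicit algebra $\CA_m$. For larger $n$, two independent
interactions meet in a small subquotient, which is of infinite type. The Brauer
algebra has a single parameter. The role of the interacting pairs is played here
by the prime $p$ and by the integers $m$ whose image in $F$ is $\delta$. These are
height one primes of one deformation ring.

For the upper bounds on the type, an inequality for sizes of partitions limits
the interactions in a block (Lemma \ref{ineq}). A sum formula then gives the
quiver and relations of the block (Propositions \ref{tree} and \ref{exc}). Besides
$\CA_m$ and Brauer tree algebras, only two kinds of algebras appear for $p\ne 2$,
and we show by covering theory that they are not wild.

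For the lower bounds, we exhibit subquotients with at most three simple modules
(Lemmas \ref{two loops} and \ref{square}). The model for them is the tensor
product of two non-semisimple cellular algebras, as in \cite{Wad}.

\section{The representation type of algebras}

Algebras and modules over $F$ are finite dimensional, modules are left modules,
and paths are composed from right to left. We order the types by
finite $<$ tame $<$ wild. The next lemma collects standard facts; see
\cite{Erd90}, and \cite{BD}, \cite[Proposition 2.3]{EN02} for (ii).

\begin{lem}\label{basic}
Let $A$ be an $F$-algebra.
\begin{enumerate}
\item The type of a quotient of $A$, or of $eAe$ for an idempotent $e$, is at most
that of $A$.
\item If a subalgebra $A'$ is a direct summand of the $A'$-bimodule $A$, then the
type of $A'$ is at most that of $A$.
\item If $P$ is an indecomposable projective-injective module, then the ideal
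formed by the socles of the summands of $A$ isomorphic to $P$ kills every other
indecomposable module.
\item Let $e$ be an idempotent. Suppose that the quiver of $eAe$ has one vertex and
at least two loops, or has two vertices, a loop at each and arrows in both
directions. Then $A$ is not of finite type. If the same holds for $eAe/eAfAe$,
where $f$ is a primitive idempotent with $fAe\ne0$, then $A$ is wild.
\end{enumerate}
\end{lem}

In (iv), the separated quiver of $eAe$ contains $\tilde A_1$ or $\tilde A_3$.
Under the second hypothesis we may take $f$ orthogonal to $e$, and in the
separated quiver of $(e+f)A(e+f)$ this subquiver is joined to a further vertex.

\para\label{cellular}
\textit{Cellular algebras.}
A cellular algebra $A$ \cite{GL} is filtered by ideals with layers
$\D(\la)\otimes\D(\la)^{op}$, where the $\D(\la)$ are the cell modules. The
product in a layer is given by a pairing $\langle\,,\rangle$ of $\D(\la)^{op}$
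with $\D(\la)$. We write $\rad\D(\la)$ for its radical and $L(\la)$ for the
quotient. For a simple module $D$, let $e_D$ be a corresponding primitive
idempotent. Then $\dim e_D\D(\la)=[\D(\la):D]$, and the pairing vanishes on
$e_D\D(\la)$ unless $D=L(\la)$. We have $e_DAe_{D'}\neq0$ if and only if $D$ and
$D'$ occur in a common cell module. The projective cover and the injective hull
of $D$ have equal dimension.

\para\label{tools}
\textit{Coverings and Tits forms.}
Let $A=FQ/I$, with $I$ homogeneous for the path length. Graded $A$-modules are the
modules over a covering $\hat A$ with vertices $v_d$ $(v\in Q,\ d\in\ZZ)$. We use
the following two theorems.

(a) If $\hat A$ is locally support-finite and not wild, then $A$ is not wild
\cite{DS}.

(b) A strongly simply connected algebra is not wild if its Tits form is
non-negative on non-negative vectors \cite{BPS}.

A triangular algebra is strongly simply connected if all its convex subcategories
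satisfy the separation condition \cite{Sk}. This condition holds at a vertex if
the radical of its projective module is indecomposable. It also holds if no cycle
of the underlying graph contains two arrows starting at the vertex.

A vertex is a \emph{node} if all paths of length two through it vanish. A node may
be split into a source and a sink: every module comes from the split algebra, by
choosing a complement to the image of the incoming arrows.

\para
We now introduce the algebras that will occur as blocks. Let $\Gamma$ be a finite
rooted tree, and write $\nu^-$ for the parent of a vertex $\nu$. The algebra
$\CA(\Gamma)$ has arrows $\alpha_\nu:\nu^-\to\nu$ and $\beta_\nu:\nu\to\nu^-$ for
each $\nu$ other than the root. With $\la=\nu^-$, the relations are
$\beta_\nu\alpha_\nu=0$ if $\la$ is the root, and
\[
\alpha_\nu\alpha_\la=0,\qquad \beta_\la\beta_\nu=0,\qquad
\beta_\nu\alpha_\nu+\alpha_\la\beta_\la=0
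\]
otherwise. It has a basis consisting of the vertices, the arrows, and the paths
$\alpha_\nu\beta_{\nu'}$ with $\nu^-=\nu'^-$. If no vertex has two children, we
call $\Gamma$ a \emph{chain}; then $\CA(\Gamma)$ is the algebra $\CA_m$ of
\cite{Erd93,Wad}. Let $\Gamma_0$ be the tree with root $z_2$ and edges
\[
z_2-z_1-c,\qquad c-a_1-a_2,\qquad c-b_1-b_2 .
\]

\begin{prop}\label{AGamma}
If $\Gamma$ is a chain, then $\CA(\Gamma)$ is of finite type. The algebra
$\CA(\Gamma_0)$ is not wild.
\end{prop}

\begin{proof}
If $\nu$ is the only child of its parent, then its projective module has simple
socle, spanned by $\alpha_\nu\beta_\nu$, and is injective. We factor out these
socles, by Lemma \ref{basic} (iii). For a chain, the quotient has radical square
zero and its separated quiver is a union of quivers of type $A$.

For $\Gamma_0$, the vertices $z_1,z_2,a_1,b_1$ become nodes. After they are split,
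each component of the covering is the algebra with arrows
\[
a,b,u\to c\to a',b',u',\quad a\to f\to a',\quad b\to g\to b',\quad u\to v,\quad
v'\to u'.
\]
The two squares commute up to sign, and the paths through $c$ that start at $u$ or
end at $u'$ vanish. The squares are the only cycles. If a convex subcategory
contains a square, then the projective module at its source has indecomposable
radical. So the algebra is strongly simply connected. Denoting a dimension by the
name of its vertex, the Tits form is
\begin{align*}
q={}&(c-a-b-u)(c-a'-b'-u')+\big[(f-a)(f-a')+(g-b)(g-b')\big]\\
&+\big[a^2+b^2+a'^2+b'^2-(a+b)(a'+b')\big]\\
&+\big[u^2-uv+v^2+u'^2-u'v'+v'^2\big].
\end{align*}
Put $s=a+b-a'-b'$, $t=a-b-a'+b'$ and $y=u-u'$. Since $uu'\geq0$, the four terms are
at least $-(s+y)^2/4$, $-(s^2+t^2)/8$, $s^2/2+t^2/4$ and $3y^2/4$. The sum of these
bounds is $((s-2y)^2+t^2)/8\ge0$. Now apply \ref{tools}.
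\end{proof}

\para
For $N\ge4$, let $\CE_N$ be the algebra with vertices $0,1,\dots,N$ and arrows
\[
\gamma:0\to2,\qquad \alpha:1\to2,\qquad \beta:3\to2,
\]
their reverses $\gamma^*,\alpha^*,\beta^*$, and arrows in both directions between
$i$ and $i+1$ for $3\le i<N$. The relations are
\[
\alpha\alpha^*+\beta\beta^*+\gamma\gamma^*=0,\qquad \gamma^*\gamma=0,
\]
and the vanishing of all paths of length two that visit a vertex $i\ge3$, except
$\beta\beta^*$.

\begin{prop}\label{EN}
The algebra $\CE_N$ is not wild.
\end{prop}

\begin{proof}
Take the component of the covering in which the vertex $2$ has even degrees, and
split the nodes $4,\dots,N$. Each vertex $3_d$ then carries two tails of type $A$,
one beginning with an arrow into $3_d$ and one with an arrow out of it.

Fix an even $d$. The \emph{window} at $d$ consists of
$0_{d-1},1_{d-1},2_d,0_{d+1},1_{d+1}$. The other vertices lie to its left or to its
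right according to their degree, the tails being counted with their vertex $3$.
We claim that
\begin{equation}\label{window}
\text{no indecomposable module is non-zero on both sides of a window.}
\end{equation}

Let $M$ be a module and $W$ its restriction to the window. For any representation
of the window, let $U$ be the space at $2_d$, with the subspaces
\[
I_1=\im\alpha,\quad I_0=\im\gamma,\quad K_1=\Ker\alpha^*,\quad K_0=\Ker\gamma^*.
\]
Note that $I_0\subset K_0$. A \emph{left element} is an element of $K_0\cap K_1$,
or a pair $(x,l)$ of vectors at $1_{d-1},0_{d-1}$ with
$\alpha x+\gamma l\in K_0\cap K_1$. Dually, a \emph{right functional} is a
functional on $U$ that kills $I_0+I_1$, or a pair $(\phi,\psi)$ of functionals at
$1_{d+1},0_{d+1}$ such that $\phi\alpha^*+\psi\gamma^*$ kills $I_0+I_1$. By the
relations, the maps of $M$ that enter the window produce left elements, and those
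that leave it are given by right functionals.

We show that the simple module $S$ at $2_d$ is the only indecomposable
representation of the window with both a non-zero left element and a non-zero
right functional. This is clear for the other simple modules. In the remaining
cases $\alpha,\gamma$ are injective and $\alpha^*,\gamma^*$ are surjective. Left
elements then exist if and only if $K_0\cap K_1\ne0$ or $I_0\cap I_1\neq0$. Right
functionals exist if and only if $I_0+I_1\neq U$ or $K_0+K_1\neq U$. The system
$(U;I_1;K_1;I_0\subset K_0)$ is an indecomposable representation of a quiver of
type $D_5$, so there are two cases.
\begin{itemize}
\item $\dim U=1$. As $I_0\subset K_0$, both conditions hold only for $S$.
\item $\dim U=2$, the spaces $I_1,K_1$ are distinct lines, and at least one of
$I_0,K_0$ is a third line. The first condition means $K_0=U$ and the second means
$I_0=0$, so they do not both hold.
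\end{itemize}

Thus $W=W^l\oplus W^0\oplus W^r$, where $W^l$ has no non-zero right functional,
$W^r$ has no non-zero left element, and $W^0$ is a sum of copies of $S$. Let $U'$
be the projection of $\im\beta$ to $W^0$. Since $\beta^*\beta=0$, we have
$\beta^*U'=0$. Hence $W^l\oplus U'$ is a direct summand of $W$ that contains the
images of the entering maps and is killed by the leaving maps. Together with the
part of $M$ on the left, it forms a direct summand of $M$. This proves
\eqref{window}.

By \eqref{window}, each indecomposable module is supported on two consecutive
windows and the vertex $3$ between them, with its tails. This subcategory has
arrows
\[
x,l\to u\to m_0,m_1,m_3\to v\to x',l',\qquad z\to m_3\to w,
\]
where the tails start at $z$ and $w$. Every cycle passes through $u$ and $v$. In a
convex subcategory containing both, the projective module at $u$ has
indecomposable radical. So the subcategory is strongly simply connected. Put
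$e=u-m_3$ and $e'=v-m_3$. The Tits form is
\begin{align*}
q={}&\sum_{i=0,1,3}\Big(m_i-\frac{u+v}2\Big)^2+\frac{(u-v)^2}4
+x(x-e)+l(l-e+m_0)\\
&+x'(x'-e')+l'(l'-e'+m_0)+ze'+we+zw+q_1+q_2,
\end{align*}
where the forms $q_1,q_2$ of the tails satisfy $q_1\geq z^2/2$ and $q_2\ge w^2/2$.
The first two terms add up to at least $(e^2+e'^2)/2$. If $e\geq0$, then
$x(x-e)+l(l-e)\ge-e^2/2$ and $we+w^2/2\geq0$. If $e<0$, the same holds with the two
bounds exchanged. The terms with $e'$ are treated alike. Hence $q\ge0$, and
\ref{tools} applies.
\end{proof}

\section{Brauer algebras}

\para\label{def}
Let $n\geq1$. The algebra $B_n=B_n(\delta)$ has as a basis the perfect matchings of
$2n$ points arranged in two rows. They are multiplied by concatenation, each
closed loop giving a factor $\delta$. Let $\vL_n$ be the set of partitions of
$n,n-2,n-4,\dots$. We recall some facts from \cite{GL,KX,DWH}.

The diagrams with exactly $k$ through strands span a layer
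$V_k\otimes V_k\otimes F\FS_k$, whose product is given by a matrix $\Phi_k$ over
$F\FS_k$. The layer $k=n$ is the quotient $F\FS_n$. There is an exact functor
$N\mapsto V_k\otimes N$ from $F\FS_k$-modules to $B_n$-modules. For
$\la\in\vL_n$, we write $\D(\la)$ for the image of the Specht module of the
\emph{conjugate} of $\la$. These are the cell modules of a cellular structure in
which smaller partitions belong to smaller ideals.

Each simple $F\FS_k$-module gives a simple $B_n$-module of \emph{level} $k$, except
when $k=0$ and $\delta=0$. The composition factors of $\D(\la)$ have level at least
$|\la|$, and those of level $|\la|$ come from the Specht module. Decomposition
numbers do not depend on $n$. There is a central element $Z$ that acts on
$\D(\la)$ by $z_\la=c_\la-(n-|\la|)\delta/2$, where the integer $c_\la$ does not
depend on $\delta$.

If $p=0$, every partition counts as a $p$-core. For $p>0$, a block of $F\FS_n$ of
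weight one is a Brauer tree algebra. It has partitions $\mu^0,\dots,\mu^{p-1}$, in
increasing dominance order, and simple modules $D_1,\dots,D_{p-1}$. The module
$D_j$ occurs once in each of $\D(\mu^{j-1})$ and $\D(\mu^j)$, and in no other
$\D(\mu^i)$. For odd $p$, the partitions of $p$ and of $p+1$ that are not
$p$-cores are
\begin{align*}
n=p:&\quad \mu^j=(j+1,1^{p-1-j});\\
n=p+1:&\quad \mu^0=(1^{p+1}),\quad \mu^j=(j+1,2,1^{p-2-j})\ \ (0<j<p-1),\quad
\mu^{p-1}=(p+1).
\end{align*}
A \emph{lift} of $\delta$ is an integer whose image in $F$ is $\delta$.

\begin{lem}\label{mono}
\begin{enumerate}
\item The type of $B_n$ is at most that of $B_{n+2}$. If $\delta\ne0$, it is at
most that of $B_{n+1}$.
\item Over any field, if $\delta$ has no lift, then $B_n$ is the direct product of
its layers, and these are matrix algebras over the group algebras of the $\FS_k$.
\end{enumerate}
\end{lem}

\begin{proof}
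(i) We have $B_n\cong eB_{n+2}e$ for an idempotent $e$; see \cite{Mar} for
$\delta=0$. Closing the last strand is a $B_n$-bimodule map $B_{n+1}\to B_n$ that
restricts to multiplication by $\delta$. Apply Lemma \ref{basic} (i), (ii).

(ii) For an indeterminate parameter $x$, the diagonal entries of $\Phi_k$ are
$x^{(n-k)/2}$, and the other entries have smaller degree. So the determinant of
$\Phi_k$ in the regular representation of $\FS_k$ is a monic polynomial in
$\ZZ[x]$. Its roots are integers, because the complex Brauer algebra is semisimple
at all other values \cite{Wen}. Hence each $\Phi_k$ is invertible at $\delta$.
\end{proof}

\para\label{beads}
\textit{Beads and moves.}
The \emph{beads} of a partition $\la$ are the integers $\la_i-i+1$ $(i\geq1)$. The
other integers are its \emph{gaps}. Fix $m\in\ZZ$. Choose two distinct beads $x,x'$,
each of which equals $m/2$ or has a gap as its image under $y\mapsto m-y$.
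Replacing them by $m-x,m-x'$ is called an \emph{$m$-move}. It changes the size by
$2(m-x-x')\neq0$. The move is \emph{central} if one of $x,x'$ is $m/2$. The
\emph{$m$-class} of $\la$ is the set of partitions reached from $\la$ by $m$-moves.

Call $y\in m/2+\ZZ$ \emph{free} if $y>0$ and exactly one of $m/2\pm y$ is a bead,
or if $y=0$ and $m/2$ is a bead. The free numbers $y_1<y_2<\cdots$ depend only on
the $m$-class. Let $E$ be the set of $i$ such that $y_i>0$ and $m/2+y_i$ is a bead.
Then
\[
|\la|=N+2\sum_{i\in E}y_i,
\]
where $N$ is the size of the partition obtained by moving these beads to
$m/2-y_i$. The \emph{label} of $\la$ is the one of $E\cup\{1\}$ and
$E\setminus\{1\}$ that has even cardinality. Labels give a bijection from the
$m$-class to the finite even subsets of $\{1,2,\dots\}$.

The formula for the size shows that it increases by at least $2$ at each step of
\[
\emptyset,\{1,2\},\{1,3\},\{1,4\},\dots,\qquad \{1,3\},\{2,3\},\{2,4\},\qquad
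\{1,4\},\{2,4\}.
\]
We call $\emptyset$, $\{2,3\}$ and the $\{1,j\}$ the \emph{small} labels. Any other
label has size at least that of $\{2,4\}$. The small labels form a tree with root
$\emptyset$, given by the first sequence above and the edge $\{1,3\}-\{2,3\}$. A
partition with non-empty label admits a move that lowers its size, and the labels
$\emptyset$ and $\{1,2\}$ differ by one move.

The intersection of an $m$-class with $\vL_n$ is called an \emph{$m$-block}. We say
that $m$ is \emph{active} for $\la$ if the $m$-block of $\la$ has more than one
element. Equivalently, an $m$-move takes $\la$ to another element of $\vL_n$. The
content of the box in row $i$ and column $j$ is $j-i$.

\begin{thm}[{\cite{CDM1,CDM2,Mar,DWH}}]\label{char0}
Over a field of characteristic zero, let $\delta=m\in\ZZ$.
\begin{enumerate}
\item Two cell modules lie in the same block if and only if their partitions lie in
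the same $m$-block.
\item A simple module $L(\nu)$ with small label occurs once in $\D(\nu)$, once in
$\D(\nu^-)$ if $\nu$ has a parent, and in no other cell module. The simple module
with label $\{2,4\}$ occurs in the cell module with label $\{1,3\}$.
\item For $|\la|=n-2$ and $|\mu|=n$, the simple module $\D(\mu)$ occurs in
$\D(\la)$ if and only if $\mu$ is obtained from $\la$ by adding two boxes, in
different rows, whose contents add up to $m-1$.
\end{enumerate}
\end{thm}

\para
\textit{The deformation.}
From now on $\delta$ has a lift $m_0$. Put $R=F[[x-m_0]]$ if $p=0$, and
$R=O[[x-m_0]]$ if $p>0$, where $O$ is the ring of Witt vectors of $F$. This is a
complete regular local ring, with maximal ideal $\Fm$ and fraction field $K$. Let
$A$ be the Brauer algebra over $R$ with parameter $x$. Then $A/\Fm A=B_n$, and
$A\otimes K$ is split semisimple. We lift the idempotents $e_D$ to $A$.

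For each lift $m$, the element $\pi_m=x-m$ is a prime and is not in $\Fm^2$. Over
the residue field of $(\pi_m)$, Theorem \ref{char0} applies; we write $\rad_m$ and
$L_m$ for radicals and simple modules there. Over the residue field of any other
height one prime, Lemma \ref{mono} (ii) applies. For a module $M$ over one of these
fields, we put $[M:D]=\dim e_DM$. For a cell module, this is the decomposition
number over $F$.

The following is an instance of a general principle; see \cite{Thi}.

\begin{lem}\label{blocks}
Let $C\subset\vL_n$ be a union of $m$-blocks for every lift $m$. Suppose that, with
each partition, $C$ contains all partitions of the same size and $p$-core. Then the
cell modules indexed by $C$ are those of a direct factor $B_C$ of $B_n$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the central idempotent of $A\otimes K$ attached to $C$. At each
height one prime $\Fp$, the set $C$ is a union of blocks. Central idempotents lift
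to the completion of $R_\Fp$, so $\epsilon\in A\otimes R_\Fp$. Since $A$ is free
and $R=\bigcap R_\Fp$, we get $\epsilon\in A$.
\end{proof}

Let $G_{\la,D}$ be the matrix over $R$ of the pairing of $\D(\la)^{op}e_D$ with
$e_D\D(\la)$. It has size $[\D(\la):D]$, and its entries lie in $\Fm$ unless
$D=L(\la)$. We need the following case of a Jantzen sum formula.

\begin{lem}\label{sum}
Let $\la$ be a $p$-core whose $m$-block has only small labels, for every lift $m$.
Then, up to a unit,
\[
\det G_{\la,D}=\prod_m\pi_m^{\,[\rad_m\D(\la):D]}.
\]
\end{lem}

\begin{proof}
At a height one prime other than the $(\pi_m)$, the cell $\la$ forms a block by
itself, so the pairing is non-degenerate. Now work over the completion of $R$ at
$(\pi_m)$. Write $e_D$ as a sum of orthogonal primitive idempotents $f$; the
pairing splits accordingly. The idempotents belonging to $L_m(\la)$ contribute
units.

Any other $f$ with $f\D(\la)\ne0$ belongs to $L_m(\nu)$ for a child $\nu$ of $\la$.
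It contributes a scalar $t$ divisible by $\pi_m$. The algebra $fAf$ has just two
layers, for $\la$ and $\nu$, both of rank one. The element $(Z-z_\nu)f$ kills
$\D(\nu)$, so it lies in the layer of $\la$. It therefore acts on $f\D(\la)$ by a
multiple of $t$. Thus $t$ divides $z_\la-z_\nu$. This difference vanishes at $x=m$,
so it equals $(|\la|-|\nu|)\pi_m/2$. Hence $t$ is $\pi_m$ times a unit.
\end{proof}

\para\label{treeset}
We call a set $C\subset\vL_n$ of $p$-cores a \emph{tree set} in the following two
cases.
\begin{itemize}
\item[(T1)] $C$ is an $m$-block with small labels, and no other lift is active on
$C$.
\item[(T2)] $C$ is the union of an $m$-block and an $m'$-block, for distinct lifts
$m,m'$. They meet only in their common smallest element, their labels are among
$\emptyset,\{1,2\},\{1,3\}$, and every other block of a lift that meets $C$ is a
singleton.
\end{itemize}
In both cases, the labels make $C$ a rooted tree $\Gamma$.

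\begin{prop}\label{tree}
For a tree set $C$, the algebra $B_C$ is Morita equivalent to $\CA(\Gamma)$. If
$\delta=0$ and $C$ contains the empty partition, $\CA(\Gamma)$ is to be replaced by
its idempotent truncation at the vertices other than the root.
\end{prop}

\begin{proof}
For a vertex $\nu$ with a parent, let $m(\nu)$ be its only active lift, and put
$\pi_\nu=\pi_{m(\nu)}$. We show, by induction from the leaves, that the composition
factors of $\rad\D(\la)$ are the $L(\nu)$ with $\nu^-=\la$, each occurring once.

The claim for a child $\nu$, compared with Theorem \ref{char0} (ii), shows that
$[L_{m(\nu)}(\nu):D]$ is $1$ for $D=L(\nu)$ and $0$ otherwise. By Lemma \ref{sum},
$\det G_{\la,D}$ is then a unit times $\pi_\nu$ if $D=L(\nu)$, and a unit for the
other $D$. For $D\neq L(\la)$, this determinant lies in $\Fm^{[\D(\la):D]}$. As
$\pi_\nu\notin\Fm^2$, the claim for $\la$ follows.

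Write $e_\la$ for $e_{L(\la)}$, and let $\nu^-=\la$. Choose generators $u_\la,u_\nu$
of $e_\la\D(\la),e_\nu\D(\la)$, and $u'_\la,u'_\nu$ on the opposite side, such that
$\langle u'_\la,u_\la\rangle=1$ and $\langle u'_\nu,u_\nu\rangle=\pi_\nu$. The only
cell module on which both $e_\la$ and $e_\nu$ are non-zero is $\D(\la)$. So
$\alpha_\nu=u_\nu\otimes u'_\la$ and $\beta_\nu=u_\la\otimes u'_\nu$ are
well-defined elements of $A$. These elements, the idempotents, and the products
$\alpha_\nu\beta_{\nu'}$ with $\nu^-=\nu'^-$ form a basis of the basic algebra.

The products $\alpha_\nu\beta_\nu$ and $\beta_\nu\alpha_\nu$ act by $\pi_\nu$ on
$e_\nu\D(\la)$ and $e_\la\D(\la)$ respectively, and they kill all other cell
modules. The sum of the cell modules is faithful. Hence
$\beta_\nu\alpha_\nu=\pi_\nu e_\la$ if $\la$ is the root, and otherwise
\[
\beta_\nu\alpha_\nu+\alpha_\la\beta_\la=\pi_\nu e_\la,\qquad
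\alpha_\nu\alpha_\la=\beta_\la\beta_\nu=0 .
\]
Reduction modulo $\Fm$ gives $\CA(\Gamma)$. In the exceptional case, the root has
no simple module, and the generator $u_\nu\otimes u'_\nu$ of its layer takes the
place of $\alpha_\nu\beta_\nu$.
\end{proof}

\begin{prop}\label{exc}
Let $p$ be odd, and let $(n,\la,m,m')$ be one of
\[
(p,(1^{p-2}),4-p,4-2p),\qquad (p+1,(1^{p-1}),2,2-2p),
\]
or $(4,\emptyset,1,-2)$ with $p=3$. Let $\delta=m$ and
$C=\{\la,\mu^0,\dots,\mu^{p-1}\}$. Suppose that $\{\la,\mu^1\}$ is an $m$-block,
that $\{\la,\mu^0\}$ is an $m'$-block, and that every other block of a lift that
meets $C$ is a singleton. Then $B_C$ is not wild.
\end{prop}

\begin{proof}
Put $\pi=\pi_m$ and $\pi'=\pi_{m'}$. By Lemma \ref{sum}, up to units,
$\det G_{\la,D_1}=\pi\pi'$ and $\det G_{\la,D_2}=\pi$, while the other determinants
are units. So $\rad\D(\la)$ contains $D_2$ once, $D_1$ once or twice, and nothing
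else.

As an $\FS_n$-module, $\D(\la)$ is the permutation module on pairs, or on the three
perfect matchings of four points. The stabilizers have order prime to $p$, so it is
projective. Its component $P$ in the block of weight one has character
$\mu^0+\mu^1$. Hence $P$ is indecomposable, and over $F$ it is uniserial with
factors $D_1,D_2,D_1$.

Over $O$, with $x=m$, the Gram matrix of $\D(\la)$ defines an endomorphism of $P$.
It kills the constituent $\mu^1$. On the trivial constituent $\mu^0$ it acts by its
row sum, which is $m+2(n-2)$ for pairs and $m(m+2)$ for matchings. In all cases this
is $p$ or $2p$. If the endomorphism were divisible by $p$, the local ring $\End(P)$
would contain a non-trivial idempotent. So $\rad\D(\la)$ is a proper submodule of
$P$, and $\D(\la)$ is uniserial with factors $L(\la),D_2,D_1$.

Give the simple modules $L(\la),D_1,D_2,\dots$ the numbers $0,1,2,\dots$, and pass
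to the basic algebra over $R$. Lift the arrows of the Brauer tree algebra, naming
them as in $\CE_N$. Let $\gamma,\gamma^*$ generate $e_2Ae_0$ and $e_0Ae_2$. Then
$\D(\la)=Ae_0$ has the basis $e_0,\gamma,\alpha^*\gamma$, and similarly for $e_0A$.
It follows that these arrows generate the algebra. The determinants above show that
$\gamma^*\gamma$ and $\gamma^*\alpha\alpha^*\gamma$ are unit multiples of $\pi e_0$
and $\pi\pi'e_0$. Thus $\gamma\gamma^*$ and $\alpha\alpha^*$ act on $e_2\D(\la)$ by
$\epsilon\pi$ and $\epsilon'\pi'$, for some units $\epsilon,\epsilon'$.

Let $r$ be the scalar by which $\alpha\alpha^*$ acts on $e_2\D(\mu^1)$. We have
$r\in pR$, because $\D(\mu^1)$ is not simple at the prime $(p)$. We have
$r\equiv\epsilon'\pi'$ modulo $\pi$, because $\D(\mu^1)$ occurs in $\D(\la)$ at the
prime $(\pi)$. Write $r=\epsilon'\pi'+c\epsilon\pi$. As $\pi\equiv\pi'$ modulo $p$,
the element $c$ is a unit, and we rescale $\gamma$ so that $c=1$. Then
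\[
z=\alpha\alpha^*+\gamma\gamma^*-re_2
\]
kills every cell module except $\D(\mu^2)$. Hence
$\alpha^*z=\gamma^*z=z\alpha=z\gamma=0$.

Let $p\ge5$. Then $e_2Ae_2$ has the basis $e_2,\beta\beta^*,\gamma\gamma^*$.
Evaluating on $\D(\mu^1)$ and $\D(\la)$, we see that $z$ is a multiple of
$\beta\beta^*$. The factor is a unit, because $z$ is non-zero in the Brauer tree
algebra. After rescaling $\beta$, the first two relations of $\CE_N$ hold over $F$.
The projective covers of the $D_i$ with $i\ge3$ are projective $F\FS_n$-modules.
They have simple socles, so they are injective by \ref{cellular}. Modulo these
socles, the remaining relations of $\CE_N$ hold as well, since the other paths in
question join simple modules with no common cell module. So $B_C$ is not wild, by
Lemma \ref{basic} and Proposition \ref{EN}.

Let $p=3$. A module $M$ over the basic algebra of $B_C$ extends to an
$\CE_4$-module: put $zM$ at the vertex $3$ and $0$ at the vertex $4$, and let $\beta$
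be the inclusion and $\beta^*=-z$. Applied to the regular module, this shows that
the basic algebra is a quotient of an idempotent truncation of $\CE_4$.
\end{proof}

\para\label{quot}
We turn to criteria for infinite and wild type. Write $\la\to\mu$ if $\mu$ is
obtained from $\la$ by adding two boxes, in different rows, whose contents add up
to $\delta-1$ in $F$. If $\la\to\mu$ and $|\mu|=n$, then every composition factor of
$\D(\mu)$ occurs in $\D(\la)$, by Theorem \ref{char0} (iii).

Let $X$ be a set of $p$-cores of size $n-2$. Each of them is a block of
$F\FS_{n-2}$, so the other cells of size at most $n-2$ span an ideal of $B_n$. The
quotient $B^X$ has an ideal $J$, the direct sum of the layers indexed by $X$, and
$B^X/J=F\FS_n$. If $e$ is a sum of idempotents $e_D$ with $D$ of level $n$, then
\begin{equation}\label{JeJ}
JeJ=0,
\end{equation}
since the pairings vanish on the spaces $e\D(\la)$ for $\la\in X$.

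\begin{lem}\label{two loops}
Let $|\la|=n-2$ and $|\mu|=n$. Suppose that $\la\not\to\mu$, and that $\D(\la)$ and
$\D(\mu)$ have a common composition factor $D$. Then $B_n$ is not of finite type. It
is wild if there is a simple module $D'$ with one of the following properties.
\begin{enumerate}
\item $D'$ occurs with $D$ in some cell module, but occurs in neither $\D(\la)$ nor
$\D(\mu)$.
\item $\la$ is a $p$-core, and $D'$ is a factor of $\D(\la)$ of level $n$ that occurs
with $D$ in no Specht module of $\FS_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ol A$ be the image of $A$ in $\End_R\D(\la)\times\End_R\D(\mu)$. Put
$\ol B=\ol A/\Fm\ol A$ and $e=e_D$. Suppose that the local algebra $e\ol Be$ is
generated by one element. Then $e\ol Ae=R[y]$ for some $y$, by Nakayama's lemma. Over
$K$, this commutative ring becomes $\End(e\D(\la))\times\End(e\D(\mu))$. So both
$e\D(\la)$ and $e\D(\mu)$ have rank one, and $y$ acts on them by distinct scalars.
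Their difference lies in $\Fm$, since $e\ol Ae$ is local. It therefore lies in a
height one prime, and at that prime $\D(\la)$ and $\D(\mu)$ have a common
composition factor. This contradicts Lemma \ref{mono} (ii) or Theorem
\ref{char0} (iii). Hence the quiver of $e\ol Be$ has at least two loops.

We now use Lemma \ref{basic} (iv) with $f=e_{D'}$. In case (i), $f$ vanishes in
$\ol B$. In case (ii), $\ol B$ is a quotient of $B^{\{\la\}}$. In the latter algebra,
$eB^{\{\la\}}f$ and $fB^{\{\la\}}e$ lie in $J$, so their product vanishes by
\eqref{JeJ}.
\end{proof}

\begin{lem}\label{square}
Let $\la,\mu,\mu',\nu$ be distinct non-empty $p$-cores with $\la\to\mu\to\nu$ and
$\la\to\mu'\to\nu$, and put $k=|\mu|$. Then $B_k$ is not of finite type. If $L(\nu)$
occurs in $\D(\la)$, then $B_{k+2}$ is wild.
\end{lem}

\begin{proof}
For $n=k$, take $X=\{\la\}$ and $e=e_\mu+e_{\mu'}$. Then $eJe$ is an ideal of $eB^Xe$
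of square zero, with quotient $F\times F$, and its four components are non-zero.
This gives two loops and arrows in both directions.

For $n=k+2$, take $X=\{\mu,\mu'\}$ and $e=e_\nu$. The radical $eJe$ of $eB^Xe$ has
square zero and dimension at least two, and $f=e_\la$ vanishes in $B^X$. In both
cases Lemma \ref{basic} (iv) applies.
\end{proof}

\section{The representation type of Brauer algebras}

\para
Suppose that $p\ne2$ and that $\delta\neq0$ has a lift. Let $G$ be the minimum of
$g(m)$ over the lifts $m$ of $\delta$, where $g$ is the function in the
introduction. For $p=0$, put $h_0=h_1=\infty$. For $p>0$, let $a$ be the odd lift
with $|a|<p$, and put
\[
(h_0,h_1)=\begin{cases}
\big(\frac{p+a}2,\frac{p+a}2+2\big)&\text{if }3\le a\le p-4,\\
(p+1,\,p+2)&\text{if }\delta=2,\\
(p,\,p+1)&\text{if }\delta=4\text{ and }p\ge5,\\
(3,\,5)&\text{if }\delta=4\text{ and }p=3,\\
(p,\,p)&\text{otherwise.}
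\end{cases}
\]

\begin{thm}\label{main}
Let $n\geq 1$ and $\delta\in F$.
\begin{enumerate}
\item Suppose that $\delta$ has no lift. If $p=0$, then $B_n(\delta)$ is semisimple.
If $p>0$, it is of finite type for $n<2p$, tame for $p=2$ and $n=4,5$, and wild
otherwise.
\item Suppose that $p\neq2$ and that $\delta\neq0$ has a lift. Then $B_n(\delta)$ is
of finite type if $n<\min\{G,h_0\}$, wild if $n\ge\min\{G+2,h_1\}$, and tame
otherwise.
\item Suppose that $p\ne2$. Then $B_n(0)$ is wild if $n\ge8$ is even, if $n\geq17$
is odd, if $p>0$ and $n\ge p+2$ is odd, and if $(p,n)=(3,6)$. Outside these cases,
it is tame for $n=6,15$ and of finite type for all other $n$.
\item Suppose that $p=2$. Then $B_n(0)$ is of finite type for $n=1$, tame for
$n=2,3$, and wild for $n\geq4$. The algebra $B_n(1)$ is of finite type for $n\le3$
and wild for $n\geq4$.
\end{enumerate}
\end{thm}

\para
We first prove the upper bounds on the type. Remove a finite set $U$ of beads from
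a partition $\la$, fill a finite set $V$ of its gaps, and put $j=|V|-|U|$. Then
\begin{equation}\label{energy}
|\la|-\sum_{u\in U}u+\sum_{v\in V}v\ \ge\ \frac{j(j+1)}2,
\end{equation}
with equality only if the new set of beads is $\{y\in\ZZ\mid y\le j\}$. Indeed, the
difference of the two sides is the size of the partition that the new set defines
after a shift by $-j$.

\begin{lem}\label{ineq}
\begin{enumerate}
\item Suppose that an $m$-move joins two elements of $\vL_n$. Then $n\geq m+2$. If
the move is not central, then $n\ge4-m$; in case of equality, the two partitions have
sizes $n-2,n$ and at most two columns. If it is central, then $n\geq2-m/2$; in case of
equality, they are $(1^{n-2})$ and $(1^n)$.
\item In an $m$-class, the mean of the sizes of the labels $\{1,4\}$ and $\{2,3\}$ is
at least $g(m)$. It is at least $15$ if $m=0$ and the sizes are odd.
\item Let an $m$-move take $\la$ to $\mu$ and an $m'$-move take $\la$ to $\mu'$. Put
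$H=(|\mu|+|\mu'|)/2$. If the second move is not central, then $H\geq m-m'$. If it is
central, then $H\geq m-m'/2$. If moreover $p$ is odd, $m=m'+p$ and $\mu'$ is a
$p$-core, then also $H\ge6-m-m'/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If the beads $x,x'$ of $\la$ are moved, the mean of the two sizes is
$|\la|+m-x-x'$, and it is at most $n-1$. Apply \eqref{energy} first with
$U=\{x,x'\}$. Then apply it with $V=\{m-x,m-x'\}$, or with $V=\{m-x\}$ if $x'=m/2$. In
the cases of equality, all beads of both partitions are at most $2$, respectively at
most $1$.

(ii) The mean is $S=N+y_1+y_2+y_3+y_4$. Apply \eqref{energy} to the partition of size
$N$ in \ref{beads}. Removing the four beads $m/2-y_i$ gives $S\geq2m+6$. Filling the
gaps $m/2+y_i$ with $y_i>0$ gives $S\ge10-2m$ if $y_1>0$, and $S\ge6-3m/2$ if $y_1=0$.
Hence $S\geq g(m)$.

For $m=0$, the number $N$ is the sum of the positive integers that are not free. If
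$N$ is odd, there is at least one such integer. If also $y_1=0$, there are at least
two, because a partition has as many positive beads as non-positive gaps. So $S$ is a
sum of at least five distinct positive integers.

(iii) If the beads moved are $x,x'$ and $y,y'$, then
\[
H=|\la|+(m-x-x')+(m'-y-y').
\]
Apply \eqref{energy} with $U=\{x,x'\}$ and with $V=\{m'-y,m'-y'\}$, or $V=\{m'-y\}$
if $y'=m'/2$. For the last inequality, $m$ is odd, and we take $U$ empty and
$V=\{m-x,m-x',m'-y\}$. These three gaps are distinct: if, say, $x=y+p$, then $\mu'$
would have a gap at $y$ and a bead at $y+p$, and would not be a $p$-core.
\end{proof}

\begin{prop}\label{upper}
In cases \textup{(ii)} and \textup{(iii)} of Theorem \ref{main}, the type of $B_n$ is
at most the stated one.
\end{prop}

\begin{proof}
We assume that the stated type is not wild, and partition $\vL_n$ into sets $C$ as in
Lemma \ref{blocks}.

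\emph{Step 1: one active lift.} Let $m$ be any lift if $\delta\neq0$, and let $m=0$ if
$\delta=0$. Write $g$ for $g(m)$, or for $15$ if $\delta=0$ and $n$ is odd. Then
$n\leq g+1$. By Lemma \ref{ineq} (ii), the label $\{2,4\}$ has size at least $g+2$, so
every $m$-block has only small labels. For the same reason, no $m$-block contains both
$\{2,3\}$ and $\{1,6\}$. So its tree is a chain or a subtree of $\Gamma_0$ containing
the root. If $n<g$, it does not contain both $\{2,3\}$ and $\{1,4\}$, so it is a chain.

Deleting leaves of $\Gamma$ amounts to an idempotent truncation of $\CA(\Gamma)$. By
Propositions \ref{tree} and \ref{AGamma}, a set of type (T1) therefore gives an algebra
that is not wild, and that is of finite type if $n<g$.

\emph{Step 2: two active lifts.} Suppose that exactly two lifts are active for $\la$,
and that $H\ge n-1$ for every pair of moves from $\la$ inside $\vL_n$ that belong to
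different lifts. In each such pair, one target has size $n$ and the other has size at
least $n-2$. So $|\la|\le n-2$, and all moves from $\la$ increase the size. Thus $\la$
is the smallest element of both its blocks. In each of them the label $\{1,2\}$ has size
at least $n-2$, so only $\emptyset,\{1,2\},\{1,3\}$ occur.

If this applies to every partition with more than one active lift in a closed set of
$p$-cores, then that set is a union of sets of types (T1) and (T2). For (T2),
$\CA(\Gamma)$ is an idempotent truncation of the quotient of $\CA(\Gamma_0)$ by the
vertices $z_1,z_2$. So it is not wild.

\emph{Step 3: $p=0$, or $\delta\neq0$ and $n<p$.} All partitions are $p$-cores. If
$p=0$, there is only one lift and Step 1 suffices. Let $p>0$, and suppose that lifts
$m>m'$ are both active for $\la$. We use Lemma \ref{ineq} (i), (iii). Since
$H\le n<p\le m-m'$, every $m'$-move from $\la$ inside $\vL_n$ is central. Adding
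$n\geq m-m'/2$ and $n\geq2-m'/2$ gives $m-m'<2p$. So $m=m'+p$ is odd. From
$4-m\le n$ and $m+2\le n$ we get $m=a\leq p-4$.

If $a\le1$, then $p-1\ge n\ge(p+12-3a)/2$. This gives $p\ge14-3a$, and so
$n\geq13-3a>g(a)+1$,a contradiction. Hence $3\le a\le p-4$ and $H\geq m-m'/2=h_0$. This is impossible if
$n<h_0$. In any case $n\le h_0+1$, so Step 2 applies.

\emph{Step 4: the remaining cases.} Here $p$ is odd, and one of the following holds:
$\delta=0$ and $n\le p+1$; $\delta=2$ and $n=p,p+1$; $\delta=4$ and $n=p$; or
$(p,\delta,n)=(3,1,4)$. The partitions that are not $p$-cores are the $\mu^j$ of
\ref{def}. They have size $n$, so a lift is active for $\mu^j$ only if its label is
non-empty. Their positive beads and non-positive gaps are as follows.
\[
\begin{array}{l|l|l}
&\text{positive beads}&\text{non-positive gaps}\\ \hline
n=p& j+1& j+1-p\\
n=p+1,\ j=0&1&-p\\
n=p+1,\ 0<j<p-1&1,\ j+1&0,\ j+1-p\\
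n=p+1,\ j=p-1&p+1&0
\end{array}
\]
From the table, $\mu^j$ has empty label for $m=0$, for $m=2$, and for $m=4$ when $n=p$.
The only exception is $\mu^1$ for $m=2$ and $n=p+1$. The lifts that can be active are
read off from Lemma \ref{ineq} (i).

If $\delta=0$, or if $\delta=2$ and $n=p$, only the lift $0$, respectively $2$, can be
active. The $\mu^j$, if present, then form a block of $B_n$, which is a Brauer tree
algebra and so of finite type. The other partitions form sets of type (T1).

If $\delta=2$ and $n=p+1$, the possible lifts are $2$ and $2-2p$. The only move for
$2-2p$ joins $\la=(1^{p-1})$ and $\mu^0$. For $m=2$, the label of $\la$ is empty and its
block is $\{\la,\mu^1\}$. So Proposition \ref{exc} applies to
$\{\la,\mu^0,\dots,\mu^{p-1}\}$, and the other partitions form sets of type (T1).

If $\delta=4$ and $n=p$, the possible lifts are $4$, $4-p$ and $4-2p$. The only move for
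$4-2p$ joins $\la=(1^{p-2})$ and $\mu^0$. By Lemma \ref{ineq} (iii), the lift $4$ is not
active for $\la$. A non-trivial $(4-p)$-block consists of two partitions, of sizes $n-2$
and $n$, with at most two columns, and the smaller is contained in the larger. One such
block is $\{\la,\mu^1\}$, so no other contains a $\mu^j$. Thus Proposition \ref{exc}
applies again. For the other partitions, a pair of moves for $4$ and $4-p$ has
$H\geq p$, so Steps 1 and 2 apply.

If $(p,\delta,n)=(3,1,4)$, the possible lifts are $1$ and $-2$. The non-trivial blocks
are $\{\emptyset,(2,2)\}$ for $m=1$, and $\{\emptyset,(1^4)\}$ and $\{(2),(2,1,1)\}$ for
$m=-2$. Proposition \ref{exc} and Step 1 apply.
\end{proof}

Next we prove the lower bounds.

\begin{prop}\label{lower1}
Let $p\neq2$. In each of the following cases, $B_k$ is not of finite type and $B_{k+2}$
is wild.
\begin{enumerate}
\item $k=g(m)$ for a lift $m\neq0$, and $p=0$ or $k\le p$.
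\item $\delta=0$, $k=6$, and $p=0$ or $p\geq5$.
\item $\delta=0$, $k=15$, and $p=0$ or $p\geq11$.
\item $p>0$, $\delta\neq0$, $3\le a\le p-4$, and $k=(p+a)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{square} to the following partitions, where $c=(p-a)/2\geq2$.
{\small
\[
\begin{array}{l|llll}
&\la&\mu&\mu'&\nu\\ \hline
m\geq1&(m{+}2,m{+}1,1)&(m{+}3,m{+}1,1^2)&(m{+}2,m{+}2,2)&(m{+}3,m{+}2,2,1)\\
m=-2t\le0&(2^{t+1},1^{t+2})&(3,2^t,1^{t+3})&(2^{t+3},1^t)&(3,2^{t+2},1^{t+1})\\
\text{(iii)}&(5,4,3,1)&(5,5,3,1,1)&(5,4,4,2)&(5,5,4,2,1)\\
\text{(iv)}&(a-1,1^{c-1})&(a,2,1^{c-2})&(a-1,1^{c+1})&(a,2,1^c)
\end{array}
\]}%
For odd $m\leq-1$, we take the conjugates of the first row for $2-m$. Adding up contents
shows that $\la\to\mu\to\nu$ and $\la\to\mu'\to\nu$. All these partitions are $p$-cores.
Indeed, their hook lengths are less than $k$ in (i), lie in $\{1,2,3,4,6\}$ in (ii), are
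at most $9$ in (iii), and are at most $k+1<p$ in (iv).

It remains to see that $L(\nu)$ occurs in $\D(\la)$. In (i)--(iii), the four partitions
lie in one class, with labels $\{1,3\},\{1,4\},\{2,3\},\{2,4\}$. So this follows from
Theorem \ref{char0} (ii).

In (iv), the contents of the added boxes have sum $a-1$ for $\la\to\mu$, and sum $a-p-1$
for $\mu\to\nu$. The module $\rad_a\D(\mu)$ is therefore composed of modules $\D(\nu')$
with $|\nu'|=|\nu|$ and $\nu'\neq\nu$. Since $\nu$ is a $p$-core, $L(\nu)$ occurs in none
of them. Hence
\[
[\D(\la):L(\nu)]\geq[L_a(\mu):L(\nu)]=[\D(\mu):L(\nu)]>0.\qedhere
\]
\end{proof}

\begin{prop}\label{lower2}
Let $p$ be odd and $\delta\in\mathbb F_p$.
\begin{enumerate}
\item $B_p(4)$ and $B_{p+1}(2)$ are not of finite type.
\item $B_p(\delta)$ is wild if $\delta\neq0,2,4$.
\item $B_{p+1}(4)$ is wild if $p\geq5$.
\item $B_{p+2}(0)$ and $B_{p+2}(2)$ are wild.
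\item $B_5(1)$ is wild if $p=3$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $\la=(1^{n-2})$, we have $\la\to\mu^1$ and $\la\not\to\mu^2$. Apply Lemma
\ref{two loops} with $D=D_2$.

(ii) Choose $i$ with $2\le i\le p-2$ and $2i+2=\delta$ in $F$. Put $\la=(i,1^{p-2-i})$.
Then $\la\to\mu^{i-1}$, $\la\to\mu^i$ and $\la\not\to\mu^{i+1}$. Apply Lemma
\ref{two loops} (ii) with $D=D_{i+1}$ and $D'=D_{i-1}$.

(iii) For $\la=(3,1^{p-4})$, we have $\la\not\to\mu^1$, $\la\to\mu^2$ and $\la\to\mu^3$.
Apply Lemma \ref{two loops} (ii) with $D=D_2$ and $D'=D_4$.

(iv) Put $\la=(1^p)$. Then $\la\to(1^{p+2})$ if $\delta=0$, and $\la\to(2,2,1^{p-2})$ if
$\delta=2$. In both cases the target lies in a block of weight one. The most dominant
partition of that block has at least three columns, so there is no arrow from $\la$ to
it. Hence the block has two consecutive partitions $\mu',\mu$ with $\la\to\mu'$ and
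$\la\not\to\mu$. Let $D$ be their common composition factor.

Let $D'$ be the simple module of level $p$ that comes from the $F\FS_p$-module $D_2$. It
occurs in neither $\D(\la)$ nor $\D(\mu)$. By the exactness in \ref{def},
$\D((2,1^{p-2}))$ contains $D'$ and all composition factors of $\D(\la)$. So Lemma
\ref{two loops} (i) applies.

(v) We use the cellular basis of $F\FS_3$ in which the sign representation spans the
smallest ideal. In our notation, the cells then come in the order
$(1),(3),(2,1),(1^3)$, followed by those of size $5$. Let $\ol B$ be the quotient of
$B_5$ by the first two, and let $J$ be the layer of $(2,1)$.

Put $X=L((1^3))$ and $Y=L((3,1,1))$. Both occur in $\rad\D((2,1))$, the second because
$(2,1)\to(3,1,1)$. The module $Y$ is a projective simple $F\FS_5$-module. It is not a
constituent of the permutation module on pairs, so it does not occur in $\D((1^3))$.
Hence, for $e=e_X+e_Y$, the ideal $eJe$ of $e\ol Be$ has square zero, quotient
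$F\times F$, and four non-zero components. The idempotent $f$ of $L((1))$ vanishes in
$\ol B$, and $X$ occurs in $\D((1))$ because $(1)\to(1^3)$. Apply Lemma \ref{basic} (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p>0$, the group algebra $F\FS_n$ is of finite type for $n<2p$, tame for $p=2$ and
$n=4,5$, and wild otherwise \cite{BD}. With Lemma \ref{mono} (ii), this gives (i).

In (ii) and (iii), the upper bounds are Proposition \ref{upper}. By Lemma \ref{mono} (i),
the lower bounds need only be checked at the thresholds. Consider (ii). For $p>0$,
Propositions \ref{lower1} (iv) and \ref{lower2} show that $B_{h_0}$ is not of finite type
and that $B_{h_1}$ is wild. If $p=0$ or $G\le p$, Proposition \ref{lower1} (i) gives the
thresholds $G$ and $G+2$. If $G>p>0$, then $G\geq h_0$ and $G+2\ge h_1$, and nothing more
is needed. For (iii), use Propositions \ref{lower1} (ii), (iii) and \ref{lower2} (iv),
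and the quotient $F\FS_6$ when $p=3$.

It remains to prove (iv), so let $p=2$. For $B_3(1)$, the only move joins $(1)$ and
$(2,1)$. By Proposition \ref{tree}, this algebra is Morita equivalent to the product of
$\CA(\Gamma)$, for a chain $\Gamma$, with a block of $F\FS_3$. So $B_n(1)$ is of finite
type for $n\le3$.

We have $B_1(0)=F$, and $B_2(0)\cong F[y,z]/(y,z)^2$ is tame. For $B_3(0)$, the Gram
matrix of $\D((1))$ has rank two, and the radical is the trivial module $D$. The cell
$(2,1)$ forms a simple block. The basic algebra of the other block has a loop $y$ at $D$
and arrows $\gamma:L((1))\to D$ and $\gamma^*:D\to L((1))$. They satisfy
$y\gamma=\gamma^*y=\gamma^*\gamma=0$ and $y^2\in F\gamma\gamma^*$. So the block is special
biserial, and it is not wild \cite{WW}. It is not of finite type, by Lemma
\ref{two loops} for $\la=(1)$ and $\mu=(3)$.

The quiver of $F\FS_4$ has two vertices, a loop at each, and arrows in both directions
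\cite{Erd90}. A simple module of level $4$ occurs in $\D((1,1))$ if $\delta=0$, since
$(1,1)\to(1^4)$. One occurs in $\D(\emptyset)$ if $\delta=1$, since $\emptyset$ is the
parent of $(2,2)$ for $m=1$. So $B_4(0)$ and $B_4(1)$ are wild by Lemma \ref{basic} (iv).

Finally, consider $B_5(0)$. The trivial module $D$ occurs twice in the Specht module of
$(3,1,1)$. So the lift of $e_DF\FS_5e_D$ to $O$ is not commutative, and this local algebra
is not generated by one element. Since $(1^3)\to(1^5)$, the module $D$ occurs in
$\D((1^3))$, together with a simple module of level $3$. Lemma \ref{basic} (iv) shows that
$B_5(0)$ is wild. Lemma \ref{mono} (i) now covers all larger $n$.
\end{proof}

\remarks
(i) For fixed $F$ and $\delta$, the algebra $B_n(\delta)$ is tame for at most two values
of $n$.

(ii) The answer in characteristic $p$ is not obtained by combining the answers for
$F\FS_n$ and for the lifts of $\delta$. For $p=7$ and $\delta=3$, the algebra
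$B_5(\delta)$ is tame. Yet $F\FS_5$ is semisimple, and the complex algebra $B_5(m)$ is of
finite type for every lift $m$. The tame block is $\{(2,1),(3,2),(2,1^3)\}$, in which the
lifts $3$ and $-4$ meet.

(iii) A wild Brauer algebra can have blocks of finite or tame type. Propositions
\ref{tree} and \ref{exc} describe some of them, but we have not classified them.

\begin{thebibliography}{DEMN}
\bibitem[Ari]{Ari} S. Ariki, Hecke algebras of classical type and their representation
type, Proc. London Math. Soc. 91 (2005).
\bibitem[ASW]{ASW} S. Ariki, L. Song and Q. Wang, Representation type of cyclotomic quiver
Hecke algebras of type $A_\ell^{(1)}$, arXiv:2302.14477.
\bibitem[BD]{BD} V. M. Bondarenko and Yu. A. Drozd, Representation type of finite groups,
J. Soviet Math. 20 (1982).
\bibitem[BPS]{BPS} T. Br\"ustle, J. A. de la Pe\~na and A. Skowro\'nski, Tame algebras and
Tits quadratic forms, Adv. Math. 226 (2011).
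\bibitem[CD]{CD} A. Cox and M. De Visscher, Diagrammatic Kazhdan--Lusztig theory for the
(walled) Brauer algebra, J. Algebra 340 (2011).
\bibitem[CDM1]{CDM1} A. Cox, M. De Visscher and P. Martin, The blocks of the Brauer algebra
in characteristic zero, Represent. Theory 13 (2009).
\bibitem[CDM2]{CDM2} A. Cox, M. De Visscher and P. Martin, A geometric characterisation of
the blocks of the Brauer algebra, J. London Math. Soc. 80 (2009).
\bibitem[DEMN]{DEMN} S. Doty, K. Erdmann, S. Martin and D. Nakano, Representation type of
Schur algebras, Math. Z. 232 (1999).
\bibitem[DS]{DS} P. Dowbor and A. Skowro\'nski, On Galois coverings of tame algebras, Arch.
Math. 44 (1985).
\bibitem[DWH]{DWH} W. Doran, D. Wales and P. Hanlon, On the semisimplicity of the Brauer
centralizer algebras, J. Algebra 211 (1999).
\bibitem[E1]{Erd90} K. Erdmann, Blocks of tame representation type and related algebras,
Lecture Notes in Math. 1428, Springer, 1990.
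\bibitem[E2]{Erd93} K. Erdmann, Schur algebras of finite type, Quart. J. Math. 44 (1993).
\bibitem[EN1]{EN01} K. Erdmann and D. Nakano, Representation type of $q$-Schur algebras,
Trans. Amer. Math. Soc. 353 (2001).
\bibitem[EN2]{EN02} K. Erdmann and D. Nakano, Representation type of Hecke algebras of type
$A$, Trans. Amer. Math. Soc. 354 (2002).
\bibitem[GL]{GL} J. Graham and G. Lehrer, Cellular algebras, Invent. Math. 123 (1996).
\bibitem[KX]{KX} S. K\"onig and C. Xi, A characteristic free approach to Brauer algebras,
Trans. Amer. Math. Soc. 353 (2001).
\bibitem[Mar]{Mar} P. Martin, The decomposition matrices of the Brauer algebra over the
complex field, Trans. Amer. Math. Soc. 367 (2015).
\bibitem[Rui]{Rui} H. Rui, A criterion on the semisimple Brauer algebras, J. Combin. Theory
Ser. A 111 (2005).
\bibitem[Sk]{Sk} A. Skowro\'nski, Simply connected algebras and Hochschild cohomologies, CMS
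Conf. Proc. 14 (1993).
\bibitem[Thi]{Thi} U. Thiel, Blocks in flat families of finite-dimensional algebras,
arXiv:1510.06181.
\bibitem[Wad]{Wad} K. Wada, The representation type of Ariki--Koike algebras and cyclotomic
$q$-Schur algebras, arXiv:0809.2918.
\bibitem[WW]{WW} B. Wald and J. Waschb\"usch, Tame biserial algebras, J. Algebra 95 (1985).
\bibitem[Wen]{Wen} H. Wenzl, On the structure of Brauer's centralizer algebras, Ann. of
Math. 128 (1988).
\end{thebibliography}
\end{document}
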